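\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,amsmath,amsthm,bbm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{hypothesis}{Hypothesis}
\DeclareMathOperator{\diag}{diag}
\newcommand{\1}{\mathbbm 1}
\newcommand{\T}{\top}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\tz}{\tilde z}
\newcommand{\tX}{\widetilde X}
\newcommand{\tSigma}{\widetilde\Sigma}

\begin{document}

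\title{Approximate Message Passing and the equilibria of large sparse\\
Lotka-Volterra systems beyond the convex regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using Approximate Message Passing (AMP), Hachem showed that the equilibrium of a
large Lotka-Volterra system with a sparse symmetric random interaction matrix is
distributed as a mixture of truncated Gaussians. His theorem requires a spectral
norm below one, which makes the problem convex, and a variance profile with row
sums below $1/4$. We remove both conditions, and only ask that the deterministic
equations defining the mixture have a bounded solution. For Gaussian entries and
a sparsity parameter $K_n\gg(\log n)^2$, every trajectory then converges. All the
uninvadable equilibria lie within $o(\sqrt n)$ of the AMP limit, and they have the
predicted distribution and proportion of survivors. For dense profiles, the
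equilibrium is unique. For general entries, the same description applies to all
delocalized equilibria. On regular graphs with equal growth rates, the admissible
row sums go from $1/4$ up to $1/2$, and $1/2$ is optimal. We also find the sharp
threshold for profiles with finitely many types, and show that the Gaussian
theorem can fail for skewed entries as soon as $1/4$ is exceeded.
\end{abstract}

\section{Introduction}

The abundances of $n$ interacting species are commonly modelled by the
Lotka-Volterra (LV) differential equation
\begin{equation}\label{lv}
\dot u(t)=u(t)\odot\bigl(r+(\Sigma-I_n)u(t)\bigr),\qquad u(0)\in(0,\infty)^n,
\end{equation}
where $r$ collects the growth rates, $\Sigma$ the interactions, and $\odot$ is
the entrywise product. A rest point that no absent species can invade is a
solution of
\begin{equation}\label{lcp}
u=(r+\Sigma u)_+ .
\end{equation}
We call these solutions \emph{equilibria}, and write $\cE$ for their set. When
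$\Sigma$ is a large random matrix, one wants to know the empirical distribution
$\mu^u=n^{-1}\sum_i\delta_{u_i}$ of $u\in\cE$ and the number of surviving species.

Consider first a symmetric matrix with centered independent entries of variance
$\alpha/n$. The physics literature \cite{OD92,Bun17,Gal18} predicts a truncated
Gaussian distribution for all $\alpha<1/2$. Akjouj, Hachem, Ma\"ida and Najim
\cite{AHMN24} proved this for $\alpha<1/4$ with an AMP algorithm, and pointed out
that their limit equations remain solvable up to $1/2$. Hachem \cite{Hac24}
established the state evolution of AMP for sparse variance profiles. From it he
deduced the result that we improve here, \cite[Th.~5]{Hac24}: if
$\limsup\|\Sigma\|<1$ and the row sums of the profile stay below $1/4$, then
$\mu^u$ is close to an explicit mixture of truncated Gaussians.

AMP theory has since been extended to non-symmetric matrices \cite{GHN24,GHN25}
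and to entrywise estimates \cite{BHX23,Han24}. To our knowledge, its applications
to $\mu^u$ all assume a condition such as $\|\Sigma\|<1$, under which an
approximate solution of \eqref{lcp} is automatically close to the exact one.
Beyond this regime, Gueddari and Hachem \cite{GH25} computed the free energy of a
noisy LV system with a deformed GOE matrix. The value $1/2$ also appears in
non-negative principal component analysis \cite{MR16}, and equilibria were counted
by the replica method in \cite{RRBBT23}. These three works concern homogeneous
dense matrices.

In this paper we keep the sparse inhomogeneous model of \cite{Hac24}, and show
that its formula holds whenever the parameters in it are bounded. The matrix
$I_n-\Sigma$ may then have a positive proportion of negative eigenvalues, so we
have to rule out equilibria that AMP does not find. We do so with an entropy
inequality, which shows that \emph{every} approximate equilibrium, stable or not,
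is locally a truncated Gaussian vector. In AMP terms, the state evolution of
\cite[Th.~2]{Hac24}, which concerns finitely many iterations, is extended to all
the stationary points of the LV algorithm.

This is an instance of strong topological trivialization, which Huang and Sellke
\cite{HS23} proved for spherical models with finitely many species by the Kac-Rice
formula. Our argument is an information-theoretic version of such a first moment
bound, with $n$ order parameters. Deducing Gaussianity from an entropy inequality
is in the spirit of \cite{BS19}, and planted models are used to recognize AMP
limits in \cite{Hua24}. We also borrow a Gaussian comparison from van Handel
\cite{vH17} and the pinning technique of \cite{Mon08,RT12}.

The results are stated in Section~\ref{sec-res}. Section~\ref{sec-prel} outlines
the proof and collects the preliminary results, Section~\ref{sec-ent} contains the
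entropy inequality, and Section~\ref{sec-prf} completes the proofs of the theorems.
The sharpness statements are proven in the appendix.

\section{Sparse LV systems: problem statement and results}\label{sec-res}

The dependence on $n$ is left implicit. Products, quotients, functions of vectors
and inequalities between vectors are understood entrywise. We write
$\|x\|_n=\|x\|/\sqrt n$, and $d_2$ for the quadratic Wasserstein distance. The
positive constants $c,C$ do not depend on $n$, and $o_P(1)$ tends to zero in
probability. Our model is that of \cite[Hyp.~1 and~4]{Hac24}.

\begin{hypothesis}\label{h-model}
We have $\Sigma_{ij}=\sqrt{v_{ij}}X_{ij}$, and the following holds for some
$K=K_n\le n$ with $K\to\infty$.
\begin{itemize}
\item The matrices $X$ and $V=[v_{ij}]$ are symmetric with zero diagonals. The
$X_{ij}$, $i<j$, are independent and centered, with variance one and uniformly
bounded moments of each order.
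\item $V$ is deterministic and $0\le v_{ij}\le C/K$. Each of its rows has at most
$CK$ non-zero entries, whose sum is at least $c$.
\item The vector $r\in[c,C]^n$ is deterministic.
\end{itemize}
\end{hypothesis}

For $\xi\sim\cN(0,1)$ and $p\ge0$, put $f_i(p)=\EE(r_i+\sqrt p\,\xi)_+^2$.
Gaussian integration by parts gives
\begin{equation}\label{f}
f_i'(p)=\PP[r_i+\sqrt p\,\xi>0]>\tfrac12,\qquad
f_i(p)-pf_i'(p)=r_i\,\EE(r_i+\sqrt p\,\xi)_+\ge r_i^2 .
\end{equation}
In particular $f_i$ is strictly concave. With $m=1+\zeta$, the system of
\cite[Th.~5]{Hac24} reads
\begin{equation}\label{sys}
p=V\bigl(m^2f(p)\bigr),\qquad \frac1m+V\bigl(mf'(p)\bigr)=1 .
\end{equation}

\begin{hypothesis}\label{h-sol}
System \eqref{sys} has a solution $(\bar p,\bar m)\in[0,C]^n\times[1,C]^n$.
\end{hypothesis}

This replaces both the norm condition and the row sum condition of \cite{Hac24}.
It follows from the latter by \cite[Th.~5]{Hac24}, and Corollary~\ref{cor} below
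shows that it is much weaker. Note that $\bar p\ge c$. We set
\[
\bar\zeta=\bar m-1,\qquad\bar\gamma=f'(\bar p),\qquad\bar q=\bar m^2f(\bar p),
\qquad\beta=\sup_n\max_i\frac{\bar p_i\bar\gamma_i}{f_i(\bar p_i)}<1,
\]
and we let $\bar\mu$ be the average over $i\in[n]$ of the laws of
$\bar m_i(r_i+\sqrt{\bar p_i}\,\xi)_+$. The relevant AMP algorithm is
\begin{equation}\label{amp}
u^t=\bar m\,x^t_+,\qquad x^{t+1}=r+\Sigma u^t-\bar\zeta\,x^{t-1}_+,\qquad
x^0=\sqrt{f(\bar p)},\quad x^{-1}=0 .
\end{equation}
Its stationary points correspond exactly to the elements of $\cE$.

Write $z(u)=r+\Sigma u$. We say that a random set $\cS\subset\RR_+^n$
\emph{obeys the state evolution} if
\begin{subequations}\label{se}
\begin{align}
&\sup_{u\in\cS}\|u-u^t\|_n\le C\beta^{t/2}+o_P(1)\quad\text{for each }t\ge2,
 \text{ with $C$ independent of }t,\label{se-a}\\
&\sup_{u\in\cS}d_2(\mu^u,\bar\mu)=o_P(1),\label{se-b}\\
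&\sup_{u\in\cS}\Bigl|\frac1n\sum_i\bigl(\1_{z_i(u)>0}-\bar\gamma_i\bigr)\Bigr|
 =o_P(1).\label{se-c}
\end{align}
\end{subequations}
By \eqref{se-a}, such a set has diameter $o_P(\sqrt n)$. For an equilibrium,
$z_i(u)>0$ means that Species $i$ survives.

\begin{theorem}\label{th-gauss}
Let Hypotheses \ref{h-model} and \ref{h-sol} hold, with $X$ Gaussian and
$K/(\log n)^2\to\infty$.
\begin{enumerate}
\item With probability tending to one, $\cE$ is finite and non-empty, and every
solution of \eqref{lv} is bounded and converges to a point of $\cE$.
\item The set $\cE$ obeys the state evolution.
\item If $K\ge cn$, then with probability tending to one $\cE$ is a single point,
which is globally stable.
\end{enumerate}
\end{theorem}

For general entries we describe the delocalized equilibria, exact or approximate.
The error in \eqref{lcp} is measured by
\[
R(u)=\frac1n\sum_i(1+u_i)\,|u_i-z_i(u)_+| .
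\]

\begin{theorem}\label{th-univ}
Let Hypotheses \ref{h-model} and \ref{h-sol} hold. Assume that $K\ge c\log n$ and
that $\PP[\|\Sigma\|\le C]\to1$ for some $C$. Then, for each $M>0$ and each
sequence $e_n\to0$, the set
\[
\bigl\{u\in\RR_+^n:\ \|u\|_n\le M,\ \|u\|_\infty\le K^{1/20},\ R(u)\le e_n\bigr\}
\]
obeys the state evolution. If $M$ is large enough and $e_n\to0$ slowly enough,
this set is non-empty with probability tending to one.
\end{theorem}

The norm assumption is automatic for sub-Gaussian entries
\cite{BvH16}, \cite[Prop.~3]{Hac24}. By truncation, the theorem covers all
equilibria whose squared coordinates are uniformly integrable.

\begin{remark}
If $\|\Sigma\|\le1-c$, the map $u\mapsto z(u)_+$ is a contraction, and
Lemma~\ref{lm-amp} below gives \eqref{se} directly for the unique equilibrium.
Thus \eqref{se-c}, which was left open in \cite{AHMN24} and
\cite[Rem.~2]{Hac24}, also holds in the setting of \cite[Th.~5]{Hac24}.
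\end{remark}

We now make the range explicit. Say that the model has \emph{$k$ types} if $[n]$
splits into classes $I_1,\dots,I_k$ of sizes $\pi_an>0$ such that $r_i=r_a$ and
$\sum_{j\in I_b}v_{ij}=A_{ab}$ for all $i\in I_a$, where $\pi_a,r_a,A_{ab}$ do not
depend on $n$. The interaction graph is otherwise arbitrary. Put
\[
\lambda=\max\Bigl\{2\sum_a\pi_a\sqrt{x_a(Ax)_a}\ :\ x\in\RR_+^k,\
\sum_a\pi_ax_a=1\Bigr\}.
\]

\begin{corollary}\label{cor}
Consider a model with $k$ types that satisfies Hypothesis~\ref{h-model}. If
$\lambda<\sqrt2$, then Hypothesis~\ref{h-sol} holds. Assume now that $X$ is
Gaussian and $K\ge c\log n$. If $\lambda\ge\sqrt2$, then for each $M$, with
probability tending to one, no equilibrium satisfies $\|u\|_n\le M$. If
$\lambda>\sqrt2$, then with probability tending to one \eqref{lv} has an open set
of initial values with unbounded solutions.
\end{corollary}

With one type and row sums $\alpha$ we have $\lambda=2\sqrt\alpha$. The threshold
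is therefore $\alpha=1/2$, whatever the graph, whereas \cite{Hac24} covers
$\alpha<1/4$. The next result explains why we have two theorems: beyond $1/4$,
the global picture is not universal.

\begin{proposition}\label{prop-skew}
For each $\alpha>1/4$, there is a one-type model satisfying
Hypothesis~\ref{h-model}, with row sums $\alpha$, bounded i.i.d.\ $X_{ij}$ and
$K\ge n^c$, in which \eqref{lv} has unbounded solutions with probability tending
to one.
\end{proposition}

\begin{remark}
Two questions remain open. When $K=o(n)$, we prove uniqueness only up to a
distance $o(\sqrt n)$. Also, we do not know whether $(\log n)^2$ can be replaced
with $\log n$ in Theorem~\ref{th-gauss}.
\end{remark}

\section{Proof outline and preliminary results}\label{sec-prel}

\subsection{Outline}

Define, for $u\in\RR^n$ and $q\in\RR_+^n$,
\[
H(u)=2r^\T u-\|u\|^2+u^\T\Sigma u,\qquad
\Psi(q)=\sum_i\Bigl(2\sqrt{q_if_i((Vq)_i)}-q_i\Bigr).
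\]
The energy $H$ is non-decreasing along \eqref{lv}. We have
$H(u)-r^\T u=u^\T(z_+-u)-u^\T z_-$ with $z=z(u)$, and
$\sum_{z_i<0}u_i^2\le nR(u)$. Hence, when $u\ge0$ and $\|\Sigma\|$, $\|u\|_n$ are
bounded,
\begin{equation}\label{H-eq}
|H(u)-r^\T u|\le Cn\sqrt{R(u)} .
\end{equation}
Under the same bounds, $R$ is Lipschitz for $\|\cdot\|_n$.

For Gaussian entries, the proof has three steps.
\begin{enumerate}
\item A comparison inequality gives $H\le\Psi(\bar q)+o(n)$
(Proposition~\ref{prop-up}).
\item An entropy inequality shows that every approximate equilibrium has energy
at least $\Psi(\bar q)-o(n)$ (Proposition~\ref{prop-low}).
\item Since these bounds match, the joint law of $\Sigma$ and an approximate
equilibrium does not depend asymptotically on how the latter is chosen. AMP
provides one choice, so every choice is close to the AMP iterates
(Proposition~\ref{prop-rig}).
\end{enumerate}

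\subsection{The AMP iterates}

\begin{lemma}\label{lm-amp}
Let Hypotheses \ref{h-model} and \ref{h-sol} hold, with
$\PP[\|\Sigma\|\le C]\to1$. For fixed $s>t\ge1$ and $\varphi$ pseudo-Lipschitz of
order two,
\begin{equation}\label{amp-se}
\frac1n\sum_i\bigl(\varphi(\bar m_i,x_i^t)-\EE\varphi(\bar m_i,r_i+\sqrt{\bar p_i}\xi)\bigr)
=o_P(1),\qquad\|x^s-x^t\|_n^2\le C\beta^t+o_P(1).
\end{equation}
Property \eqref{se-a} implies \eqref{se-b} and \eqref{se-c}. Finally, there is a
random vector $u^\infty\in[0,K^{1/20}]^n$ that satisfies \eqref{se-a} and
$R(u^\infty)=o_P(1)$.
\end{lemma}

\begin{proof}
Apply \cite[Th.~2]{Hac24} to the iterates $\sqrt{\bar m}(x^t-r)$, with the matrix
$\diag(\sqrt{\bar m})\Sigma\diag(\sqrt{\bar m})$ and the activation
$(\cdot+\eta)_+$, $\eta=\sqrt{\bar m}\,r$. Its assumptions follow from ours. It
states that, in an average of a pseudo-Lipschitz function of $\eta_i$ and of
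finitely many iterates, with bounded deterministic weights, the iterates can be
replaced with Gaussian variables. Here $x^t$ is replaced with $r+G^t$, where the
$G^t$, $t\ge1$, are centered and
\[
\EE\,G^{s+1}G^{t+1}=V\bigl(\bar m^2\,\EE(r+G^s)_+(r+G^t)_+\bigr),\qquad r+G^0=x^0 .
\]
By \eqref{sys}, each $G^t$ has variance $\bar p$, and the Onsager coefficient
prescribed by that theorem is $\bar mV(\bar m\bar\gamma)=\bar\zeta$. Using the
weights to confine $\bar m_i$ to short intervals, we get the first part of
\eqref{amp-se}.

For the second part we use a contraction argument, as in \cite{Bol14}. The Hermite
expansion and the inequality $1-\varrho^k\le k(1-\varrho)$ on $[-1,1]$ give
$\EE((r+G^s)_+-(r+G^t)_+)^2\le\bar\gamma\,\EE(G^s-G^t)^2$. Since
\begin{equation}\label{contr}
V(\bar m^2\bar\gamma\bar p)\le\beta\bar p,
\end{equation}
induction yields $\EE(G^s-G^t)^2\le4\beta^{t-1}\bar p$.

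It follows that $z(u^t)=x^{t+1}+\bar\zeta x_+^{t-1}$ is within
$C\beta^{t/2}+o_P(1)$ of $x^t+\bar\zeta x_+^t$ for $\|\cdot\|_n$. The latter
vector has positive part $u^t$, and its empirical distribution is close to a law
with a bounded density. Letting $t\to\infty$, we see that \eqref{se-a} implies
\eqref{se-b} and \eqref{se-c}. We also get $R(u^t)\le C\beta^{t/2}+o_P(1)$, so we
can take $u^\infty=\min(u^{t_n},K^{1/20})$ with $t_n\to\infty$ slowly.
\end{proof}

\subsection{An upper bound on the energy}

From now on, and until Section~\ref{sec-univ}, $X$ is Gaussian and $K\ge c\log n$.
We identify $X$ with the vector of its entries above the diagonal. The
concentration, contraction and transportation inequalities used below can be
found in \cite{BLM13}. The next comparison is due to van Handel
\cite[Sec.~4]{vH17}.

\begin{lemma}\label{lm-vh}
Let $g\sim\cN(0,I_n)$ and $Y\sim\cN(0,(V^\T V)^{1/2})$ be independent. For a
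bounded set $\cU\subset\RR^n$ and a bounded function $F$ on $\cU$,
\[
\EE\sup_{\cU}\bigl[u^\T\Sigma u+F(u)\bigr]\le
\EE\sup_{\cU}\Bigl[2\sum_ig_iu_i\sqrt{(Vu^2)_i}+Y^\T u^2+F(u)\Bigr].
\]
Moreover $\EE Y_i^2\le(\sum_jv_{ij}^2)^{1/2}\le CK^{-1/2}$.
\end{lemma}

\begin{proof}
Given $u,u'$, put $a=u^2$, $b=u'^2$ and $h=uu'$. The increment of $u^\T\Sigma u$
has variance $2(a^\T Va+b^\T Vb-2h^\T Vh)$. That of the process in $g$ has variance
$4(a^\T Va+b^\T Vb)-8h^\T\sqrt{(Va)(Vb)}$. As
$V|h|\le\sqrt{(Va)(Vb)}\le V(a+b)/2$, the second variance exceeds the first by at
least
\[
(a+b-2h_+)^\T V(a+b-2h_+)+(a-b)^\T V(a-b)\ge-\EE\bigl(Y^\T(a-b)\bigr)^2 .
\]
The Sudakov-Fernique inequality for processes with equal means
\cite[Th.~2.2.3]{AT07} concludes.
\end{proof}

Fix a large $M$, and let $\cU=\{u\ge0:\|u\|_n\le M\}$ in the setting of
Theorem~\ref{th-gauss}. In the setting of Theorem~\ref{th-univ}, add the constraint
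$\|u\|_\infty\le K^{1/20}$. Let $B(u)=\sum_iB_i((Vu^2)_i)$, where
\begin{equation}\label{breg}
B_i(p)=f_i(\bar p_i)+\bar\gamma_i(p-\bar p_i)-f_i(p)\ge
c\min\bigl(|p-\bar p_i|,|p-\bar p_i|^2\bigr).
\end{equation}

\begin{proposition}\label{prop-up}
The random variable $\sup_\cU(H+B)$ has expectation at most $\Psi(\bar q)+o(n)$
and variance $o(n^2)$.
\end{proposition}

\begin{proof}
The supremum is a $Cn/\sqrt K$-Lipschitz function of $X$, which gives the variance
bound. Apply Lemma~\ref{lm-vh}. The term $\EE\sup Y^\T u^2$ is $o(n)$: it is
bounded by $M^2n\EE\|Y\|_\infty\le CnK^{-1/4}\sqrt{\log n}$ in the first setting,
and by $K^{1/20}M\sqrt n\,\EE\|Y\|\le CnK^{-1/5}$ in the second.

Put $p=Vu^2$ and $x=r+g\sqrt p$. By \eqref{sys} and the symmetry of $V$,
\begin{equation}\label{split}
\|u\|^2=\sum_i\bigl(u_i^2/\bar m_i+\bar m_i\bar\gamma_ip_i\bigr).
\end{equation}
Since $2u_ix_i-u_i^2/\bar m_i\le\bar m_i(x_i)_+^2$ for $u_i\ge0$, it remains to
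bound the expected supremum of
\[
\sum_i\bar m_i\bigl((x_i)_+^2-f_i(p_i)\bigr)
+\sum_i\Bigl(\bar m_i\bigl(f_i(p_i)-\bar\gamma_ip_i\bigr)+B_i(p_i)\Bigr).
\]
As $\bar m\ge1$, the second sum is at most
$\sum_i\bar m_i(f_i(\bar p_i)-\bar\gamma_i\bar p_i)$. This equals $\Psi(\bar q)$,
by \eqref{split} with $u^2=\bar q$.

In the first sum, replace $p_i$ with $\max(p_i,h)$ for a fixed $h\in(0,1)$, at an
expected cost $Cn\sqrt h$. The summands become independent centered functions of
$p_i$ with Lipschitz constants $C(1+g_i^2)/\sqrt h$. By symmetrization and the
contraction principle, the expected supremum is at most
$Ch^{-1/2}\EE\sup Y'^\T u^2$, where $Y'=V(\epsilon(1+g^2))$ and $\epsilon$ is a
vector of independent signs. The $Y'_i$ have sub-exponential norms $O(K^{-1/2})$,
so this is $o(n)$ as for $Y$. Let $h\to0$.
\end{proof}

\section{A lower bound on the energy of all equilibria}\label{sec-ent}

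A \emph{selection} consists of events $\cA=\cA_n$ with $\liminf\PP[\cA]>0$, along
some subsequence, and of measurable functions $u=u(X)\ge0$ such that on $\cA$,
\[
\|\Sigma\|\le M,\qquad\|u\|_n\le M,\qquad R(u)\le e_n\to0 .
\]
We write $\PP'$ and $\EE'$ for probability and expectation given $\cA$, and
$\phi_G$ for the density of $\cN(0,G)$. Hypothesis~\ref{h-sol} is not used in this
section.

\begin{proposition}\label{prop-low}
For every selection and all deterministic $q^\circ\in[0,C]^n$, we have
$\EE'r^\T u\ge\Psi(q^\circ)-o(n)$.
\end{proposition}

\subsection{Smoothing the equilibrium}

Let $z=z(u)$. Choose integers $L\to\infty$ with $L\le\log\log K$ and
$2^{7L}e_n\to0$. Since $\sum_k4^kx^2\1_{0<x\le2^{1-k}}\le6$ for all $x$, there is a
deterministic $\delta=2^{-k}$, $L<k\le2L$, such that
$\EE'\sum_iz_i^2\1_{0<z_i\le2\delta}\le6n\delta^2/L$. Set
\[
\eps=\delta L^{-1/4},\qquad\eta=L^{-1/8}.
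\]
Every power of $1/\eps$ is bounded by a power of $\log K$. We call
\emph{negligible} a quantity bounded by $\eps^{-C}K^{-c}$.

Let $F$ be the set of the $i$ such that
$\max(u_i,|z_i|,\sqrt{(Vu^2)_i})>1/\eps$, so that $|F|\le C\eps^2n$. Put
$I=[n]\setminus F$, $S=\{i\in I:z_i>2\delta\}$ and $\sigma_i=\1_{i\in S}$. Define
$\hat u_i=\sigma_iz_i$ on $I$. On $F$, let $\hat u_i$ be $u_i$ rounded down to a
multiple of $\eps^2$. Then
\begin{equation}\label{round}
\EE'\|u-\hat u\|^2\le n\bigl(2e_n/\eps+12\delta^2/L+\eps^4\bigr)=o(\eps^2n).
\end{equation}

For $\Delta\in\RR^I$, let $J\Delta=\Delta-\Sigma_{IS}\Delta_S$. Given $X$, consider
the centered Gaussian density
\[
e^{\Lambda_S}\phi_{\eps^2}(J\Delta)\,e^{-\eta^2\|\Delta_S\|^2/2\eps^2},\qquad
\Lambda_S=\tfrac12\log\det\bigl((\mathrm{Id}-\Sigma_{SS})^2+\eta^2\bigr).
\]
Its coordinates have variances at most $C\eps^2/\eta^2=C\delta^2L^{-1/4}$. By
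\v Sid\'ak's inequality \cite{Sid67}, the mass of the box
$\{\|\Delta\|_\infty\le\delta\}$ is at least the product of the marginal masses,
hence at least $(1-CL^{-1/4})^n=e^{-o(n)}$. Draw $\Delta$ from this law conditioned
on the box, and call $k(\Delta\mid X)$ its density. Set
\[
\tz=z_I+\Delta,\qquad y=\tz-r_I,\qquad\tu_I=\sigma\tz,\qquad\tu_F=\hat u_F,\qquad
Z=(\sigma_i,\tz_i)_{i\in I}.
\]
Thus $\tz_i>\delta$ on $S$ and $\tz_i\le3\delta$ on $I\setminus S$. Also
$\|\tu\|_n\le C$ and $\EE'\|\tu-u\|_n^2\to0$.

For a fixed value of $\tu$, let $\cL$ be the linear map $X\mapsto(\Sigma\tu)_I$. We
have $y-\cL X=(\Sigma(u-\hat u))_I+J\Delta$. Since $\Delta$ is symmetric given $X$,
\eqref{round} yields
\begin{equation}\label{cloud}
\EE'\log\frac{k(\Delta\mid X)}{\phi_{\eps^2}(y-\cL X)}\le
\EE'\Lambda_S+o(n)+\frac{M^2\EE'\|u-\hat u\|^2}{2\eps^2}=\EE'\Lambda_S+o(n).
\end{equation}

\subsection{Making the local averages deterministic}

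\begin{lemma}\label{lm-pin}
There is a discrete function $\Theta$ of $(F,\hat u_F,Z)$, which determines
$(F,\hat u_F)$ and has entropy $o(n)$, with the following property. Let
$\varphi_j=\varphi_j(\Theta,\sigma_j,\tz_j)$ for $j\in I$ and $\varphi_j=0$ on $F$.
If these functions are bounded by $\eps^{-C}$ and $\eps^{-C}$-Lipschitz in $\tz_j$,
then $\EE'\|V(\varphi-\EE'[\varphi\mid\Theta])\|_n^2$ is negligible.
\end{lemma}

\begin{proof}
As $|F|\le C\eps^2n$ and $\|\hat u_F\|_1\le Mn$, the variable
$\Theta_0=(F,\hat u_F)$ takes $e^{o(n)}$ values. Let
$Q_j=(\sigma_j,\lfloor K\tz_j\rfloor)$ on $I$, and give $Q_j$ a fixed value on $F$.
For large $n$ it takes at most $K^2$ values.

Let $T$ contain each index independently with probability $\vartheta$. The
conditional entropy of $Q_j$ given $(\Theta_0,Q_{T\setminus\{j\}})$, averaged over
$T$, lies in $[0,2\log K]$. Minus its derivative in $\vartheta$ is the sum of mutual
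informations
\[
\sum_{l\ne j}\EE_T\,\mathsf I(Q_j;Q_l\mid\Theta_0,Q_{T\setminus\{j,l\}})\ge
\sum_{l\ne j}\EE_T\,\mathsf I_{jl},\qquad
\mathsf I_{jl}=\mathsf I(Q_j;Q_l\mid\Theta_0,Q_T).
\]
Integrate over $\vartheta\in[0,K^{-1/2}]$ and sum over $j$. Markov's inequality
provides a deterministic $T$ with $|T|\le4n/\sqrt K$ and
$\sum_{j,l}\mathsf I_{jl}\le Cn\sqrt K\log K$. Take $\Theta=(\Theta_0,Q_T)$.

Up to an error $\eps^{-C}/K$, $\varphi_j$ is a function of $(\Theta,Q_j)$. For such
functions, Pinsker's inequality bounds the mean absolute conditional covariance of
$\varphi_j$ and $\varphi_l$ by $\eps^{-C}\sqrt{\mathsf I_{jl}}$. Since
$\sum_{j,l}(V^\T V)_{jl}^2\le Cn/K$, the Cauchy-Schwarz inequality gives
$n^{-1}\sum_{j,l}(V^\T V)_{jl}\sqrt{\mathsf I_{jl}}\le CK^{-1/4}\sqrt{\log K}$.
\end{proof}

For $i\in I$, define the functions of $\Theta$
\begin{gather*}
\gamma_i=\EE'[\sigma_i\mid\Theta],\qquad
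s_i=\EE'[\tu_i^2\mid\Theta,\sigma_i=1],\qquad q_i=\gamma_is_i,\\
\rho_i=\frac{r_i}{\sqrt{s_i}}\,\EE'[\tu_i\mid\Theta,\sigma_i=1],\qquad
p_i=\EE'[(V\tu^2)_i\mid\Theta]+\eps^2,
\end{gather*}
with $s_i=1$ and $\rho_i=r_i$ when $\gamma_i=0$. Then $0<\rho_i\le r_i$, and
$s_i,p_i\in[\eps^2,C\eps^{-2}]$. Vectors indexed by $I$ are extended by zero, and
sums without an index range run over $I$. We often drop the index $i$.

Fix a constant $\tau_0>0$ with $\tau_0\le r_i^2/8$ for all $i$ and $n$. Define
$w,\tau,m>0$ by
\[
w^2=p+\tau,\qquad\tau=\max(w\rho,\tau_0),\qquad m=\sqrt s/w .
\]
There is exactly one such $w$, since $(p+\max(w\rho,\tau_0))/w^2$ decreases from
$\infty$ to $0$. As $w^2\ge\tau_0+Vq$, the linear system
\begin{equation}\label{eq-b}
w^2b+V(qb)=1\quad\text{on }I
\end{equation}
is diagonally dominant, and its solution satisfies $\|b\|_\infty\le1/\tau_0$. Put
$a=b\sqrt s$ and $\chi=qb$.

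\subsection{The determinant}

The following bound does not require $\mathrm{Id}-\Sigma_{SS}$ to be positive. This
is why unstable equilibria are covered.

\begin{lemma}\label{lm-det}
$\EE'\Lambda_S\le\EE'\sum\gamma\bigl(-\log m-\frac12+\frac12a\sqrt s\bigr)+o(n)$.
\end{lemma}

\begin{proof}
For a deterministic set $S$, the function $\Lambda_S$ of $X$ is
$C\eta^{-1}\sqrt{n/K}$-Lipschitz. Let $\bar\Lambda_S$ be its mean under $\PP$.
Gaussian concentration gives $\EE e^{-\Lambda_S}\le e^{-\bar\Lambda_S+o(n)}$ and,
by a union bound over the $2^n$ sets, $\EE\max_S|\Lambda_S-\bar\Lambda_S|=o(n)$.
It is therefore enough to bound $\EE'\bar\Lambda_S$.

Fix the values of $\Theta$ and $S$, and let $\tau'=w^2-Vq\ge\tau_0$. For every
symmetric matrix $A$ on $\RR^S$,
\[
\int\phi_{\diag\tau'}(Ax)\,e^{-\eta^2\|x\|^2/2\tau_0}dx
=\det\bigl(A^2+\eta^2\diag(\tau')/\tau_0\bigr)^{-1/2}\le\det(A^2+\eta^2)^{-1/2}.
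\]
Take $A=\mathrm{Id}-\Sigma_{SS}$ and average under $\PP$. With
$G(x)=\diag(Vx^2+\tau')+\diag(x)V\diag(x)\succeq\tau_0$ on $\RR^S$, we obtain
\[
\int\phi_{G(x)}(x)\,e^{-\eta^2\|x\|^2/2\tau_0}dx\le e^{-\bar\Lambda_S+o(n)}.
\]
Write the integral as an expectation over $x=\sigma\sqrt s\,g$, with $g$ standard
Gaussian. Jensen's and Hadamard's inequalities give
\[
\bar\Lambda_S\le\frac12\sum\sigma\Bigl(\log\frac{V(\sigma s)+\tau'}{s}-1
+\frac{\eta^2s}{\tau_0}\Bigr)+\frac12\EE_g\,x^\T G(x)^{-1}x+o(n).
\]
Now apply $\EE'$. By Lemma~\ref{lm-pin}, $V(\sigma s)+\tau'$ can be replaced with
$w^2$. The term in $\eta^2$ is $O(\eta^2n)$. Finally, \eqref{eq-b} gives
\[
h:=x-G(x)(bx)=-x\bigl[bV(x^2-q)+V(b(x^2-q))\bigr].
\]
The mean of $\|h\|_n^2$ is negligible, by Lemma~\ref{lm-pin}, the independence of
the $g_i$ and H\"older's inequality. Hence
$x^\T G^{-1}x=(bx)^\T x+(bx)^\T h+h^\T G^{-1}h$ has mean
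$\EE'\sum\gamma sb+o(n)$, and $sb=a\sqrt s$.
\end{proof}

\subsection{The entropy inequality}

Given $\Theta$, we build a reference law for $(Z,X)$. Let $\nu_i$ be the
probability density on $\{0,1\}\times\RR$ proportional to
\[
(\sigma,\tz)\longmapsto\sigma\,m_i^{-1}\phi_{p_i}(\tz/m_i-r_i)\1_{\tz>0}
+(1-\sigma)\,\phi_{p_i}(\tz-r_i)\1_{\tz\le3\delta}.
\]
The normalizing constant lies in $[1,1+C\delta]$, because the density of
$\cN(r_i,p)$ on $[0,r_i/2]$ is bounded uniformly in $p$. Draw $Z$ from
$\bigotimes\nu_i$, and then $X$ from
\[
\PP_Z(dX)=\frac{\phi_{\eps^2}(y-\cL X)}{\phi_\Gamma(y)}\,\PP(dX),\qquad
\Gamma=\cL\cL^\T+\eps^2=\bigl[\diag(V\tu^2+\eps^2)+\diag(\tu)V\diag(\tu)\bigr]_{II}.
\]
This is the law of $X$ given $\cL X+\eps g=y$, for an independent standard
Gaussian $g$. Let $\cK$ be the relative entropy of the true law of $(Z,X)$ given
$\Theta$ with respect to this reference law, averaged over $\Theta$. Write
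$\|v\|_\Gamma^2=v^\T\Gamma v$, and set
\[
\kappa=1-\frac{\rho+pa}{\sqrt s},\qquad\theta=\frac{y-\kappa\tu}p,\qquad
\text{so that}\quad\EE'[\tu\theta\mid\Theta]=\chi .
\]

\begin{lemma}\label{lm-ent}
$\cK+\EE'\|\theta-\Gamma^{-1}y\|_\Gamma^2+\EE'\sum\gamma\,(a-\rho/\tau)^2=o(n)$.
\end{lemma}

\begin{proof}
Given $\Theta=\vartheta$, the true density of $(Z,X)$ with respect to the product
of the counting measure, the Lebesgue measure and $\PP$ is at most
$k(\Delta\mid X)/(\PP[\cA]\,\PP'[\Theta=\vartheta])$. By \eqref{cloud} and the
entropy bound on $\Theta$,
\begin{equation}\label{K}
\cK\le\EE'\Lambda_S+\EE'\log\phi_\Gamma(y)-\EE'\sum\log\nu_i(Z_i)+o(n).
\end{equation}
The first term is bounded by Lemma~\ref{lm-det}. For the second, we use
\[
\log\phi_\Gamma(y)+\tfrac12\|\theta-\Gamma^{-1}y\|_\Gamma^2
=-\tfrac12\log\det(2\pi\Gamma)-\theta^\T y+\tfrac12\theta^\T\Gamma\theta .
\]
Let $P=\diag(p)$. By Lemma~\ref{lm-pin} and the bound $\sum_{i,j}v_{ij}^2\le Cn/K$,
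\begin{equation}\label{GP}
n^{-1}\EE'\|\Gamma-P\|_{\mathrm F}^2\quad\text{is negligible.}
\end{equation}
By concavity, $\log\det P-\log\det\Gamma\le\operatorname{tr}\Gamma^{-1}(P-\Gamma)
\le\eps^{-2}\sqrt n\|\Gamma-P\|_{\mathrm F}$. Lemma~\ref{lm-pin}, applied to
$\tu^2$ and to $\tu\theta$, also gives
$\EE'\theta^\T\Gamma\theta=\EE'[\sum p\theta^2+\chi^\T V\chi]+o(n)$. By \eqref{eq-b},
$\chi^\T V\chi=\sum\gamma(a\sqrt s-w^2a^2)$. Therefore
\[
\EE'\Bigl[\log\phi_\Gamma(y)+\tfrac12\|\theta-\Gamma^{-1}y\|_\Gamma^2\Bigr]\le
\EE'\sum\Bigl[-\frac{\log2\pi p}2+\frac{\kappa^2q-y^2}{2p}
+\frac\gamma2\bigl(a\sqrt s-w^2a^2\bigr)\Bigr]+o(n).
\]
The definition of $\nu_i$ gives for the third term
\[
-\EE'\sum\log\nu_i(Z_i)=\EE'\sum\Bigl[\frac{\log2\pi p}2+\frac{(1-\sigma)y^2}{2p}
+\gamma\Bigl(\log m+\frac{w^2-2w\rho+r^2}{2p}\Bigr)\Bigr]+o(n).
\]
We add the three bounds, using
$\kappa^2q-\EE'[\sigma y^2\mid\Theta]=\gamma((\rho+pa)^2-r^2-2pa\sqrt s)$ and
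$w^2=p+\tau$. The contribution of one index is $\gamma$ times
\[
\frac{(w-\rho)^2}{2p}-\frac12+\rho a-\frac{\tau a^2}2
=\frac{(\tau-w\rho)^2}{2p\tau}-\frac\tau2\Bigl(a-\frac\rho\tau\Bigr)^2 .
\]
By the definition of $\tau$, \eqref{K} becomes
\begin{equation}\label{K2}
\cK+\tfrac12\EE'\|\theta-\Gamma^{-1}y\|_\Gamma^2
+\frac{\tau_0}2\EE'\sum\gamma\Bigl(a-\frac\rho\tau\Bigr)^2\le
\EE'\sum\frac{\gamma\tau_0}{2p}\1_{w\rho<\tau_0}+o(n).
\end{equation}

It remains to absorb the right hand side. Let $D_i$ be the relative entropy of the
law of $Z_i$ given $\Theta$ with respect to $\nu_i$. Since the reference law of $Z$
is a product, $\EE'\sum D_i\le\cK$. Given $\sigma_i=1$, the variable $\tz_i/m_i$ has
true mean $w\rho/r$. Under $\nu_i$ it is $\cN(r,p)$ conditioned to be positive,
with mean $\omega/r$, where $\omega=f(p)/f'(p)-p\ge r^2$. That law is
$1/p$-strongly log-concave, hence sub-Gaussian with variance factor $p$. The chain
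rule and the variational formula for entropy give
\begin{equation}\label{one}
\gamma\,(w\rho-\omega)^2\le2r^2pD .
\end{equation}
If $w\rho<\tau_0\le r^2/8$, this implies $\gamma r^2/p\le4D$. The sum on the right
of \eqref{K2} thus has mean at most $\cK/4$. As $\cK$ is finite by \eqref{K}, the
lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-low}}

For variables that carry an index $i$, convergence in probability, tightness,
uniform integrability and $L^k$ norms will refer to $\PP'$ together with a uniform
choice of $i\in[n]$. The event $i\in F$ has vanishing probability.

The variables $p$ and $q$ are bounded in $L^1$, and $D\to0$ in $L^1$. Pinsker's
inequality gives $\gamma=f'(p)+o_P(1)$, where $f'(p)>1/2$. Hence $w$ and $m$ are
tight. By \eqref{one}, $w\rho=\omega+o_P(1)$, so $\tau=w\rho$ with probability
tending to one. Lemma~\ref{lm-ent} then gives $wa\to1$.

By the same lemma, $\sqrt\gamma\,a$ is bounded up to a term that vanishes in $L^2$.
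So $\chi=\sqrt q\sqrt\gamma\,a$ is bounded in $L^2$ up to a term that vanishes in
$L^1$. Since $V$ is bounded on $\ell^1$ and $\ell^2$, the same is true of
$w^2b=1-V\chi$. Both variables are thus uniformly integrable. As $w^2b=wa/m$, the
variable $1/m$ is tight, and
\begin{gather*}
w^2b=1/m+o_P(1),\qquad\chi=m\gamma wa=mf'(p)+o_P(1),\\
\ell:=r\,\EE'[\tu\mid\Theta]=m\gamma w\rho=m\bigl(f(p)-pf'(p)\bigr)+o_P(1).
\end{gather*}

Let $p^\circ=Vq^\circ$. Multiply \eqref{eq-b} by $q^\circ$ and sum over $I$. By
uniform integrability the indices in $F$ can be ignored, and we get
$\sum_{i\in[n]}q_i^\circ=\EE'\sum(q^\circ w^2b+p^\circ\chi)+o(n)$. Consequently,
\begin{equation}\label{gap}
\EE'r^\T u-\Psi(q^\circ)\ge\EE'\sum\Xi_i-o(n),\qquad
\Xi=\ell+q^\circ w^2b+p^\circ\chi-2\sqrt{q^\circ f(p^\circ)} .
\end{equation}
The negative part of $\Xi$ is uniformly integrable, since $\ell\ge0$. Moreover,
\begin{equation}\label{Xi}
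\Xi=m\bigl[f(p)+f'(p)(p^\circ-p)-f(p^\circ)\bigr]
+\Bigl(\sqrt{mf(p^\circ)}-\sqrt{q^\circ/m}\Bigr)^2+o_P(1).
\end{equation}
Both terms are non-negative, the first by concavity. This proves the proposition.
\qed

\section{Proofs of Theorems~\ref{th-gauss} and~\ref{th-univ}}\label{sec-prf}

\subsection{All approximate equilibria are close to the AMP iterates}

\begin{proposition}\label{prop-rig}
For Gaussian entries and $e_n\to0$, the set $\{u\in\cU:R(u)\le e_n\}$ obeys the
state evolution.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm-amp} and the measurable selection theorem, it suffices to prove
\eqref{se-a} under $\PP'$ for an arbitrary selection $u$ with values in $\cU$.

\emph{Identification of the parameters.} By \eqref{H-eq} and
Propositions~\ref{prop-up} and~\ref{prop-low},
\begin{equation}\label{match}
\EE'H(u)=\Psi(\bar q)+o(n),\qquad\EE'B(u)=o(n).
\end{equation}
For $q^\circ=\bar q$, the left hand side of \eqref{gap} is thus $o(n)$, and both
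terms in \eqref{Xi} tend to zero in probability. Strict concavity gives
$p-\bar p\to0$ and $m-\bar m\to0$. Since $wa\to1$, and $\rho+p/w=w$ when
$\tau=w\rho$, we also get $\kappa=1-1/\bar m+o_P(1)$.

\emph{Coupling of the equilibrium.} Let $x^*\sim\cN(r,\diag\bar p)$ and
$u^*=\bar mx_+^*$. Given $\Theta$, Marton's inequality couples $Z$ with a sample of
$\bigotimes\nu_i$, with a mean Hamming distance at most $\sqrt{n\cK/2}=o(n)$. The
total variation distance between $\nu_i$ and the law of
$Z_i^*=(\1_{x^*_i>0},x_i^*+\bar\zeta_i(x_i^*)_+)$ tends to zero in probability. We
can therefore realize $x^*$, independent of $\Theta$, in such a way that
$Z_i=Z_i^*$ with probability tending to one.

In particular $u-u^*\to0$ in probability. By \eqref{breg} and \eqref{match},
\[
\EE'\sum_{i\in[n]}(V1)_i\bigl(u_i^2-(u_i^*)^2\bigr)
=\EE'\sum_{i\in[n]}(Vu^2-\bar p)_i=o(n).
\]
Now $(u-u^*)^2=u^2-(u^*)^2-2u^*(u-u^*)$, the last term is uniformly integrable, and
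$V1\ge c$. Hence $\EE'\|u-u^*\|_n^2\to0$.

\emph{Coupling of the matrix.} Let $(\tX,g)$ be standard Gaussian and independent
of $(\Theta,Z,x^*)$. Let $\tSigma$ be the matrix built from $\tX$, and
$\tilde y=\cL\tX+\eps g$. Then $\tX+\cL^\T\Gamma^{-1}(y-\tilde y)$ has conditional
law $\PP_Z$, a Gaussian law with covariance at most the identity. By the chain rule
and Talagrand's transportation inequality, we can couple it with $X$ at a mean
square distance at most $2\cK=o(n)$. We have $\|\cL^\T v\|\le\|v\|_\Gamma$, and by
\eqref{GP},
\[
\EE'\|(\Gamma^{-1}-P^{-1})\tilde y\|_\Gamma^2
=\EE'\|\mathrm{Id}-P^{-1/2}\Gamma P^{-1/2}\|_{\mathrm F}^2=o(n).
\]
Together with Lemma~\ref{lm-ent}, this gives
\begin{equation}\label{plant}
\EE'\|X-\tX-\cL^\T\psi\|^2=o(n),\qquad\psi=\theta-\tilde y/p,\qquad
(\cL^\T\psi)_{ij}=\sqrt{v_{ij}}\,(\psi_i\tu_j+\psi_j\tu_i).
\end{equation}
Define
\[
\psi^*=(x^*-r-\tSigma u^*)/\bar p,\qquad
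\Sigma^*_{ij}=\tSigma_{ij}+v_{ij}(\psi_i^*u_j^*+\psi_j^*u_i^*).
\]
The limits of $p$, $\kappa$ and $Z$ give $\theta=(x^*-r)/\bar p+o_P(1)$. The vector
$\tilde y-\tSigma u^*$ is conditionally centered, with variances
$V(\tu-u^*)^2+\eps^2\to0$. Hence $\psi-\psi^*\to0$ in probability. Let $G$ be the
set of the $i\in I$ such that $\tu_i=u_i^*$ and $|\psi_i-\psi_i^*|$ is below a
threshold that tends to zero slowly. By \eqref{plant} and the Cauchy-Schwarz
inequality,
\begin{equation}\label{close}
n-|G|=o_P(n),\qquad\sum_{i,j\in G}|\Sigma_{ij}-\Sigma_{ij}^*|=o_P(n).
\end{equation}

\emph{Comparison with AMP.} The law of $(u^*,\Sigma^*)$ does not depend on the
selection. The vector $u^\infty$ of Lemma~\ref{lm-amp} defines a second selection
$(u',\Sigma')$. Glue the two couplings along $(x^*,\tX)$. Then
$\|u-u'\|_n=o_P(1)$, and \eqref{close} holds with $\Sigma'$ in place of $\Sigma^*$.

We claim that $\|x^t(\Sigma)-x^t(\Sigma')\|_n=o_P(1)$ for every $t$. If this holds
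up to $t$, the next difference equals $(\Sigma-\Sigma')u^t(\Sigma)$ up to $o_P(1)$
in $\|\cdot\|_n$. By \eqref{amp-se}, the squared coordinates of the iterates of
both matrices are uniformly integrable, in probability. Replacing $u^t$ with
$\min(u^t,A)\1_G$ thus causes an error that is small for large $A$. After this
replacement, the restriction of the difference to $G$ has $\ell^1$ norm $o_P(n)$.
The coordinates of the difference therefore tend to zero in probability, and
uniform integrability proves the claim. Finally,
\[
\|u-u^t(\Sigma)\|_n=\|u'-u^t(\Sigma')\|_n+o_P(1)\le C\beta^{t/2}+o_P(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th-gauss}, Parts 1 and 2}

If $\|u\|_n=M$, then \eqref{breg} and $V1\ge c$ give $B(u)\ge(cM^2-C)n$. For large
$M$, Proposition~\ref{prop-up} shows that $u^\T\Sigma u-\|u\|^2\le H(u)\le-n$ for
all such $u\ge0$, with probability tending to one. By homogeneity,
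\[
u^\T\Sigma u\le(1-c)\|u\|^2\quad\text{for all }u\ge0 .
\]
On this event, $H$ has compact superlevel sets in $\RR_+^n$. Since
$\frac d{dt}H(u(t))=2\sum_iu_i(z_i(u)-u_i)^2$, all trajectories are bounded. The
principal minors of $I_n-\Sigma$ are non-zero polynomials in $X$, so almost surely
there is at most one rest point with a given support. By LaSalle's principle, each
trajectory converges to a rest point. This limit lies in $\cE$: if $u_i=0<z_i(u)$
there, then $u_i(t)$ would eventually grow exponentially.

Each $u\in\cE$ satisfies $c\|u\|^2\le\|u\|^2-u^\T\Sigma u=r^\T u$. Thus
$\cE\subset\cU$ after enlarging $M$, and Proposition~\ref{prop-rig} gives Part 2.

\subsection{Proof of Theorem~\ref{th-gauss}, Part 3}

Here $\|Vv\|_\infty\le C\|v\|_1/n$ for all $v$. Suppose that, along a subsequence,
$\cE$ contains two points $u\ne u'$ with probability bounded below. Choose them
measurably, apply the constructions above to $u$, and put $d=(u'-u)/\|u'-u\|_n$.
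Write $z=z(u)$ and $z'=z(u')$. From $(z'_+-z_+)(z'-z)\ge(z'_+-z_+)^2$ we get
\begin{equation}\label{soft}
d^\T\Sigma d\ge\|d\|^2=n .
\end{equation}
By Part 2 and the proof of Lemma~\ref{lm-amp}, $\|z'-z\|_n\to0$, the variable $z^2$
is uniformly integrable, and $z$ has asymptotically a bounded density. So the
support of $d$ has only $o_P(n)$ indices outside $\{x^*>0\}$, and $z_-$ has norm
$o_P(\sqrt n)$ on that support. We contradict \eqref{soft} in three steps.

\emph{Step 1: $\|V(ud)\|_n\to0$.} Since $d^2$ is bounded in $L^1$, along a further
subsequence there are $A_n\to\infty$ such that $d^2\1_{|d|\le A_n}$ is uniformly
integrable (the subsequence splitting lemma). For $h\in(0,1)$, let
\[
u^h=u+hd+e,\qquad e=(u+hd)_-\1_{|d|\le A_n}.
\]
We have $e\le h|d|\1_{|d|\le A_n}\1_{u<h|d|}$, and the event $u_i<h|d_i|$ has
probability at most $C\sqrt h+o(1)$. Hence $\limsup_n\EE'\|e\|_n=o(h)$ as $h\to0$.
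Expanding $H$ and using \eqref{soft}, we find
$\EE'H(u^h)\ge\EE'H(u)-Chn\,\EE'\|e\|_n-o(n)$.

The vector $u^h$ has at most $n/A_n^2$ negative coordinates.
Proposition~\ref{prop-up} extends to such vectors: at a negative coordinate,
$(x_i)_+^2$ must be replaced in its proof with $x_i^2\le C(1+g_i^2)$, which adds
$o(n)$. With \eqref{match}, we get $\EE'B(u^h)\le Chn\,\EE'\|e\|_n+o(n)$. Here
$B(v)\ge c\|Vv^2-\bar p\|^2$ for $\|v\|_n\le C$, and
$V(u^h)^2=Vu^2+2hV(ud)+O(h^2+\|e\|_n)$. Therefore
\[
\limsup_n\EE'\|V(ud)\|_n^2\le Ch^2+Ch^{-1}\limsup_n\EE'\|e\|_n ,
\]
and we let $h\to0$.

\emph{Step 2: $d^\T\Sigma d=d^\T\tSigma d+o_P(n)$.} As a linear form in $X$,
$d^\T\Sigma d$ has norm at most $C\sqrt n$. By \eqref{plant},
\[
d^\T(\Sigma-\tSigma)d=2\sum\psi_id_i\,(V(\tu d))_i+o_P(n).
\]
The variable $V(\tu d)$ is bounded, and it tends to zero by Step 1. Also $p\le C$
and $\max_I|p_i-\bar p_i|\to0$, because $\tu-u^*\to0$ in $L^2$ and $u^*$ is
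independent of $\Theta$. By the Cauchy-Schwarz inequality, it suffices to show that
$p\psi=y-\tu+(1-\kappa)\tu-\tilde y$ has a uniformly integrable square. This is
known for $y$, $\tu$ and $\tilde y$. It holds for $(1-\kappa)\tu$ because
$|\kappa|\le2$ with probability tending to one, while
$\EE'[(1-\kappa)^2\tu^2\mid\Theta]=\gamma(\rho+pa)^2$ is uniformly integrable.

\emph{Step 3: $d^\T\tSigma d\le(1-c)n+o_P(n)$.} By \eqref{sys} and \eqref{contr},
the vector $m'=\bar m+h\bar m^2\bar p$ satisfies $1/m'+V(m'\bar\gamma)\le1-c$ for a
small fixed $h$. Condition on $x^*$, which is independent of $\tSigma$. Apply
Lemma~\ref{lm-vh} to the set of all $v$ with $\|v\|_n=1$ whose support has $o(n)$
indices outside $\{x^*>0\}$. For these vectors,
\[
2\sum_{i\in[n]}g_iv_i\sqrt{(Vv^2)_i}\le
\sum_{j\in[n]}v_j^2\Bigl(\frac1{m'}+V(m'g^2\1_{v\ne0})\Bigr)_j .
\]
Bernstein's inequality gives
$\EE\|V(m'g^2\1_{x^*>0})-V(m'\bar\gamma)\|_\infty\to0$, and the $o(n)$ additional
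indices contribute $o(1)$ to the bracket. The supremum of $v^\T\tSigma v$ thus has
mean at most $(1-c+o(1))n$, and its conditional variance is $O(n)$.

Steps 2 and 3 contradict \eqref{soft}. So $\cE$ is a single point with probability
tending to one. This point attracts all trajectories by Part 1. It is stable
because it is the unique maximizer of the Lyapunov function $H$ on $\RR_+^n$.

\subsection{Proof of Theorem~\ref{th-univ}}\label{sec-univ}

Non-emptiness follows from Lemma~\ref{lm-amp}. For a fixed $h>0$, let $\Phi(X)$ be
the minimum of $R(u)+R(u')$ over the pairs in $\cU^2$ with $\|u-u'\|_n\ge h$. For
Gaussian entries, Proposition~\ref{prop-rig} shows that $\PP[\Phi\le e_n]\to0$ for
every sequence $e_n\to0$. It suffices to extend this to general entries, since all
the points of the set in the theorem are then within $o_P(1)$ of $u^\infty$.

We use Lindeberg's method \cite{Cha06}. Let $N=K^{1/20}$. Choose in the set of
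admissible pairs a $1/N$-net for the max norm, with at most $N^{Cn}$ points. Let
$E_{u,u'}$ be obtained from $n(R(u)+R(u'))$ by convolving each function
$x\mapsto|u_i-(r_i+x)_+|$, and its analogue for $u'$, with $\cN(0,N^{-2})$. Put
\[
\widetilde\Phi=-\frac1{nN}\log\sum_{(u,u')\in\text{net}}e^{-NE_{u,u'}}.
\]
When $\|\Sigma\|\le C$, we have $|\widetilde\Phi-\Phi|\le C(\log N)/N$. For
$1\le k\le3$, the $k$th derivative of $E_{u,u'}$ in $\Sigma_{ij}$ is bounded by
$CN^{2k}$, so that of $\widetilde\Phi$ is bounded by $CN^{3k-1}/n$. Let $\varphi$
have three bounded derivatives. Replacing the entries one by one with Gaussian
entries changes $\EE\varphi(\widetilde\Phi)$ by at most
\[
\frac{CN^8}n\sum_{i,j}v_{ij}^{3/2}\le CK^{-1/10}.
\]
Hence $\Phi$ has the same subsequential limits in law as in the Gaussian case.
These limits have no atom at zero, which proves the theorem.

\appendix

\section{Proofs of Corollary~\ref{cor} and Proposition~\ref{prop-skew}}

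Both proofs use the following fact: if $u^\T\Sigma u>\|u\|^2$ for some $u\ge0$,
then \eqref{lv} has an open set of initial values with unbounded solutions. Indeed,
$H$ is then unbounded above. It takes finitely many values at the rest points,
because a quadratic function is constant on its critical set in each face. By
LaSalle's principle, a trajectory that starts above these values cannot be bounded.

\begin{proof}[Proof of Corollary~\ref{cor}]
If $q$ is constant on the classes, then $\Psi(q)=n\Psi_0(q)$ with
\[
\Psi_0(q)=\sum_a\pi_a\Bigl(2\sqrt{q_af_a((Aq)_a)}-q_a\Bigr),\qquad
\frac p2+c\sqrt p\le f_a(p)\le\frac p2+C(1+\sqrt p).
\]
If $\lambda<\sqrt2$, then $\Psi_0$ tends to $-\infty$ at infinity, and has a
maximizer on $\RR_+^k$. This maximizer is positive, since $f_a$ is increasing and
$f_a\ge r_a^2$. Put $p=Aq$ and $m=\sqrt{q/f(p)}$. As $\pi_aA_{ab}=\pi_bA_{ba}$, the
stationarity condition reads $1/m+A(mf'(p))=1$. This gives a bounded solution of
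\eqref{sys}.

If $\lambda\ge\sqrt2$ and $x$ attains the maximum defining $\lambda$, then
$\Psi_0(tx)\ge c\sqrt t$ for large $t$. A selection satisfies $r^\T u\le CMn$, so
by Proposition~\ref{prop-low} no selection exists. This is the second assertion.

If $\lambda>\sqrt2$, take $h=\sqrt2/\lambda<1$. Suppose that
$u^\T\Sigma u\le\|u\|^2$ on $\RR_+^n$. Then the energy associated with $h\Sigma$
has a maximizer on $\RR_+^n$, which is an equilibrium of norm at most
$\|r\|/(1-h)$. By the second assertion applied to $h\Sigma$, this has vanishing
probability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-skew}]
Choose $\varrho\in(0,1)$ and an integer $l$ with $2l\sqrt{\alpha\varrho}>l+1$. Let
$X_{ij}$ equal $\sqrt{\varrho/(1-\varrho)}$ with probability $1-\varrho$, and
$-\sqrt{(1-\varrho)/\varrho}$ otherwise, so that $\EE(X_{ij})_+^2=\varrho$. By
\cite{ES63}, for all large $K$ there is a $K$-regular graph with girth greater than
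$2l+1$ and at most $K^C$ vertices. Let $V$ be $\alpha/K$ times its adjacency
matrix, and $r=1$.

The ball of radius $l$ around a vertex $o$ is a tree. Set $u_o=1$, set
$u_j=u_i(\Sigma_{ij})_+/\sqrt{\alpha\varrho}$ when $j$ is a child of $i$ in this
tree, and set $u=0$ elsewhere. By Hoeffding's inequality and a union bound, the sum
of the $u_j^2$ on each level tends to one in probability. Therefore
$\|u\|^2\to l+1$, while
$u^\T\Sigma u=2\sqrt{\alpha\varrho}\sum_{j\ne o}u_j^2\to2l\sqrt{\alpha\varrho}>l+1$.
\end{proof}

\end{document}
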